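# The Optimal Ratio for Online Makespan Minimization on Four Identical Machines Lies Between 1.73274 and 1.7329

Claude

*Autonomous unpublished manuscript*

**Abstract.** The best deterministic competitive ratio for makespan minimization on four identical machines was known to lie between $\frac{14350}{8283}\approx1.73246$ and $\frac{26}{15}\approx1.73333$. We prove a lower bound of $1.73274$ and give a $1.7329$-competitive algorithm. This removes more than four fifths of the gap and shows that $\frac{26}{15}$, the best upper bound since 1994, is not optimal.

We also prove Janke's conjecture that the optimal ratio is exactly $\sqrt3$ when the job sequence is known in advance. Every lower bound above $\sqrt3$ therefore requires a branching adversary.

## 1 Introduction

An online scheduler receives jobs one at a time and must commit each to one of $m$ identical machines before seeing the next. Its competitive ratio is the worst-case quotient of its maximum load and the best offline maximum load. The optimal ratio is known for $m\le3$. We study the optimal ratio $c^*$ for $m=4$ from both sides.

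### 1.1 Related Work

Graham's greedy algorithm [5] has ratio $2-\frac1m$, which is optimal for $m\le3$ [3]. Galambos and Woeginger [4] improved on it for $m\ge4$ by avoiding evenly loaded schedules. Chen, van Vliet, and Woeginger [2] refined this approach and proved $1.7310\le c^*\le\frac{26}{15}$. Tan and Li [8] showed that an analysis using only the three standard lower bounds on the optimum cannot beat $\frac{26}{15}$.

Rudin and Chandrasekaran [7] proved $c^*\ge\sqrt3$; see also Braun, Chung, and Graham [1]. Their adversary is *linear*: it decides only when to stop a fixed sequence. Janke [6] obtained $c^*\ge\frac{14350}{8283}$ with a *branching* adversary, whose job sizes depend on the algorithm's moves. Xiao and Tan [9] recently improved the lower bounds for $m\ge5$.

**The incremental model.** An incremental algorithm knows the whole sequence but must be competitive on every prefix. As observed in [6], the sequences of [7] rule out every ratio below $\sqrt3$ in this model too. Janke conjectured that $\sqrt3$ is optimal.

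### 1.2 Our Contribution

**Theorem 1.** *Every deterministic online algorithm for four identical machines has competitive ratio at least $1.73274$.*

**Theorem 2.** *There is a deterministic $1.7329$-competitive online algorithm for four identical machines.*

**Theorem 3.** *The optimal incremental competitive ratio for four identical machines is $\sqrt3$.*

Theorems 1 and 3 separate the two models. The exact value of $c^*$ remains open.

Theorem 1 uses Janke's scheme of a linear prefix, decreasing probes, and increasing probes. The main new ingredient is the offline packing. In the critical branches, the smallest probe shares a machine with two large prefix jobs. These two jobs can then exceed a third of the prefix, which lets the adversary force more even online loads.

Our algorithms avoid evenly loaded schedules, as in [2, 4]. When such a schedule is forced, it comes from four large jobs on distinct machines. For Theorem 2 we trace a hypothetical failure back through three such layers and show that their twelve jobs do not fit into an optimal schedule. For Theorem 3 we rearrange each layer in hindsight.

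### 1.3 Problem Definition

We identify a job with its positive size and write $\mathrm{OPT}$ for the optimal makespan of the jobs presented so far, including the current one. An algorithm is $c$-competitive if its makespan never exceeds $c\cdot\mathrm{OPT}$. Running time is unrestricted, and our algorithms compute $\mathrm{OPT}$.

Throughout, $\sqrt3\le c\le1.7329$ and $\alpha=c-1$. When a job $p$ arrives, we name the machines $M_1,\dots,M_4$ so that their loads satisfy $\ell_1\le\ell_2\le\ell_3\le\ell_4$. Machine $M_i$ is *admissible* if $\ell_i+p\le c\cdot\mathrm{OPT}$. An algorithm that uses only admissible machines is $c$-competitive.

### 1.4 Flat Schedules and Layers

A nonempty schedule is *flat* if its largest load is at most $1.1$ times its smallest.

**Lemma 4.** *Suppose a schedule has smallest load $\mu$ and total load $S$, and $M_1$ is not admissible for the next job $f$. Then $\mathrm{OPT}<\mu/\alpha$, $S<3\mu/\alpha$, $f>\alpha\mu$, and the schedule is flat.*

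*Proof.* We have $\mu+f>c\cdot\mathrm{OPT}$ and $\mathrm{OPT}\ge\max(f,\mu)$, which give the first and third claims. Next, $S\le4\,\mathrm{OPT}-f<(4-c)\mathrm{OPT}+\mu<3\mu/\alpha$. The largest load is at most $S-3\mu<1.1\mu$. ∎

A step is *closing* if its job goes to $M_1$, machine $M_2$ is not admissible, and the resulting schedule is flat. The smallest resulting load is the *level* of the step.

**Lemma 5.** *Let a closing step of level $\mu$ put a job $b$ on load $\beta$. Let $S$, $K$, and $O$ be the total load, the makespan, and the optimum after the step. Then $b>\alpha\mu$, and at least one of the following holds:*

1. *$\beta<(1-\alpha)\mu$;*
2. *$b>cO-\mu$ and $\beta<K+\mu-cS/4$.*

*In both cases, $\beta<(1-\alpha)\mu+(1-\frac c4)(K-\mu)<\mu/3$.*

*Proof.* Since $\ell_2\ge\mu$ and $4O\ge S\ge3\ell_2+\mu$, we have $b>cO-\ell_2\ge\alpha\mu$. If $\mu=\beta+b$, the first alternative follows. Otherwise $\mu=\ell_2$, and the second follows from $\beta\le K-b$. The last claim uses $S\ge3\mu+K$ and $K\le1.1\mu$. ∎

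Fix a closing step and call a machine *high* if its load is at least $\mu$, and *low* otherwise. The *layer* of the step consists of the jobs $p_1,p_2,p_3,p_4=b$ that make the four machines high, in order of arrival. We write $r_k$ for the load that $p_k$ creates. Before $b$ arrives, all loads are at most $1.1\mu$, and $\ell_1\le\beta$. This implies:

> $(\ast)$ Suppose a job $p$ arrives before $b$, some machine is already high, and putting $p$ on $M_1$ would give a flat schedule. Then $p$ does not go to $M_2$.

Indeed, $\ell_2$ and $\ell_1+p$ are both at least $\mu/1.1$, so $\ell_2+p\ge(\frac2{1.1}-\frac13)\mu>1.1\mu$.

## 2 Proof of the Lower Bound (Theorem 1)

Let $c=1.73274$. The adversary presents nine groups of four jobs and one final job, stopping once the makespan reaches $c\cdot\mathrm{OPT}$. The algorithm *doubles* if it puts two jobs of one group on the same machine. We show that doubling always loses.

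**Phase 1: a linear prefix (Steps 1–28).** The first six groups consist of four copies each of
$$1,\quad3,\quad11,\quad42,\quad157,\quad1066.$$
Without doubling, they produce the common loads $1,4,15,57,214,1280$. Each size is at least $\alpha$ times the corresponding load, and that load bounds $\mathrm{OPT}$. Hence doubling loses.

We call the first twenty jobs *small*. The symbol $[n_1n_2n_3n_4n_5]$ denotes $n_1,\dots,n_5$ jobs of sizes $157,42,11,3,1$, respectively.

The seventh group is $2983,2983,2983,3297$.

- During its first three jobs, the bundles $2983+1066$, $2983+[44444]$, $2983$, and $3\times1066$ show $\mathrm{OPT}\le4049$. Doubling gives $7246>c\cdot4049$.
- For its last job, the bundles $3297+1066$, $2983+1066+[20000]$, and twice $2983+1066+[12222]$ show $\mathrm{OPT}\le4363$. Doubling gives $7560>c\cdot4363\approx7559.94$.

The loads are now $(4263,4263,4263,4577)$. The jobs that are not small form three blocks,
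$$A=2\times2983=5966,\qquad B=2983+2\times1066=5115,\qquad C=3297+2\times1066=5429.$$

**Phase 2: decreasing probes (Steps 29–32).** The adversary presents $15977,15884,15773,15570$ until one of them lands on the machine of load $4577$. If this is the $q$-th probe (bold), it completes the group as in Case $q$.

| Case | $x_1,x_2,x_3,x_4$ | Resulting loads |
|---|---|---|
| 1 | **15977**, 16100, 16291, 16291 | 20363, 20554, 20554, 20554 |
| 2 | 15977, **15884**, 16198, 16198 | 20240, 20461, 20461, 20461 |
| 3 | 15977, 15884, **15773**, 15977 | 20147, 20240, 20240, 20350 |
| 4 | 15977, 15884, 15773, **15570** | 20036, 20147, 20147, 20240 |

While no job exceeds $15977$, we have $\mathrm{OPT}\le4363+15977=20340$, and doubling gives at least $4263+2\cdot15570=35403>c\cdot20340$. Otherwise we are in Case 1 or 2. There $\mathrm{OPT}\le20654$, and doubling gives at least $4263+2\cdot15884=36031>c\cdot20654$.

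**Phase 3: increasing probes and the final job (Steps 33–37).** Let $l$ and $l+g$ be the two smallest loads, and call the machine of load $l$ *light*. The last group is $a_1,a_2,a_3,b$, with the sizes in Table 1.

- (i) If $a_1$ goes to the light machine, then $a_2=a_3=a_1-g$. Put $\mu=l+a_1$.
- (ii) Otherwise $a_1<a_2<a_1+g$. If $a_2$ goes to the light machine, then $a_3=a_2-g$. Put $\mu=l+a_2$.
- (iii) If neither goes to the light machine, then $a_3=a_1+g$. Put $\mu=l+a_3$.

During these three jobs, $\mathrm{OPT}\le44177+16291=60468$. To see this, pair the three jobs with $x_1$, with $A+B$, and with $C+[44444]$, and put $x_2,x_3,x_4$ on the fourth machine. Doubling gives at least $20036+2\cdot43072=106180>c\cdot60468$. So the three jobs go to distinct machines, and each of these reaches load at least $\mu$.

**Table 1.** The last two columns are rounded up.

| Case | $a_1,a_2,a_3$ | $\mu$ | $b$ | $O$ | $f$ | $cO-\mu$ | $\alpha f$ |
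|---|---|---|---|---|---|---|---|
| 1(i) | 43986, 43795, 43795 | 64349 | 49787 | 65870 | 87819 | 49786.59 | 64348.50 |
| 1(ii) | 43986, 44094, 43903 | 64457 | 49882 | 65987 | 87967 | 49881.32 | 64456.94 |
| 1(iii) | 43986, 44094, 44177 | 64540 | 49943 | 66070 | 88080 | 49942.14 | 64539.74 |
| 2(i) | 43756, 43535, 43535 | 63996 | 49516 | 65510 | 87337 | 49515.80 | 63995.32 |
| 2(ii) | 43756, 43883, 43662 | 64123 | 49608 | 65636 | 87511 | 49607.13 | 64122.82 |
| 2(iii) | 43756, 43883, 43977 | 64217 | 49677 | 65730 | 87639 | 49676.01 | 64216.61 |
| 3(i) | 43400, 43307, 43307 | 63547 | 49161 | 65046 | 86725 | 49160.81 | 63546.88 |
| 3(ii) | 43400, 43452, 43359 | 63599 | 49199 | 65098 | 86796 | 49198.91 | 63598.91 |
| 3(iii) | 43400, 43452, 43493 | 63640 | 49231 | 65140 | 86852 | 49230.69 | 63639.94 |
| 4(i) | 43183, 43072, 43072 | 63219 | 48907 | 64710 | 86277 | 48906.61 | 63218.61 |
| 4(ii) | 43183, 43246, 43135 | 63282 | 48953 | 64773 | 86363 | 48952.77 | 63281.63 |
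| 4(iii) | 43183, 43246, 43294 | 63330 | 48992 | 64823 | 86429 | 48991.41 | 63329.99 |

Appendix A shows that $\mathrm{OPT}\le O$ after $b$, and that $\mathrm{OPT}=f$ after the final job $f$. Since $b\ge cO-\mu$, doubling with $b$ loses. So $b$ goes to the remaining machine, whose load becomes at least $l+b>\mu$. The final job then forces a makespan of at least $\mu+f\ge cf$. ∎

## 3 Proof of the Upper Bound (Theorem 2)

Let $c=1.7329$, $\gamma=0.272$, and $\delta=\frac1{121}$. The algorithm places a job $p$ by the first rule below whose condition holds and whose machine is admissible. If there is no such rule, it uses $M_1$.

| Rule | Machine | Condition |
|---|---|---|
| R1 | $M_4$ | $\ell_4+p\le2\ell_3$ |
| R2 | $M_3$ | $\ell_3+p\le\frac23\ell_4$ |
| R3 | $M_3$ | $\ell_4\le\gamma(\ell_3+p)$ |
| R4 | $M_2$ | $p\ge2\ell_4$, or using $M_1$ would give a flat schedule |
| R5 | $M_3$ | $\ell_3\le\gamma\ell_4$ and $\ell_3+p>(1+\delta)\ell_4$ |
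| R6 | $M_2$ | $\gamma\ell_4<\ell_3\le\ell_4/3$ and $1.32(\ell_1+p)>\ell_3+\ell_4$ |
| R7 | $M_2$ | $\ell_3>\ell_4/3$, $\ \ell_2\le\gamma\min(\ell_3,\ell_2+p)$, and $7\ell_4-\ell_3\le6(1+\delta)(\ell_1+p)$ |

Rules R1 and R2 dispose of small jobs. The first job of a layer is handled by R3 and R4, the second by R5 and R6, and the third by R7.

### 3.1 The Structure of a Layer

**Lemma 6.** *Every flat schedule of the algorithm arises from a closing step followed only by applications of R1.*

*Proof.* If the last job went to $M_1$, that step was closing, because of R4. Otherwise the previous schedule was flat with the same smallest load $\mu$, and the job had size at most $0.1\mu$. Since $\mathrm{OPT}\ge\mu$, rule R1 placed it. Repeat the argument. ∎

**Lemma 7.** *Consider a closing step of level $\mu$.*

1. *Before $b$, low machines have load at most $\mu/3$, and high machines receive jobs only by R1. Hence $p_k\ge2\mu/3$, and every low machine is admissible for $p_k$.*
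2. *Job $p_1$ is placed by R3 or R4. Job $p_2$ is placed by R5, by R6, or on $M_1$. Job $p_3$ is placed by R7 or on $M_1$.*
3. *All jobs between $p_1$ and $p_2$ go to the heaviest low machine.*

*Proof.* Once a machine is high, R3 and R4 would create a load above $1.1\mu$, by their conditions and $(\ast)$. Rule R2 leaves its machine low, and R5–R7 choose low machines. So only R1 chooses a high machine.

When $p_3$ arrives, $\ell_3\ge\mu$, which excludes R5 and R6. Thus $p_3$ goes on a load of at most $\max(\beta,1.1\gamma\mu)<\mu/3$. Consequently $\ell_2\le\mu/3$ when $p_2$ arrives. Only R5 can put $p_2$ on $M_3$, so $p_2$ also goes on a load of at most $\mu/3$. Consequently $\ell_3\le\mu/3$ when $p_1$ arrives. Then R1 cannot make a machine high, so the same bound holds for $p_1$. This proves part 1.

Now $p_1\ge2\ell_4$ on arrival, and R7 fails for $p_2$ because $\ell_3\le\ell_4/3$. This gives part 2. Between $p_1$ and $p_2$ the condition of R1 fails. Each job there goes to a low machine and has size at most $\mu/3$, so R2 places it. ∎

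The *base* $w_1\le w_2\le w_3\le w_4$ of the layer consists of the loads just before $p_1$, with the jobs between $p_1$ and $p_2$ added to $w_4$. The layer is *steep* if $w_4\le\gamma r_1$.

**Lemma 8.**

1. *In a steep layer, R3 places $p_1$. In any other layer, $p_3$ goes to $M_1$ and $\beta\ge w_4>\gamma\mu$.*
2. *Every $p_k$ is at least $\min(\mu-\beta,(1-\gamma)\mu)$.*
3. *If $w_3-w_1\le\mu/20$, then $p_3$ is the only job between $p_2$ and $b$ that goes to a low machine.*

*Proof.* (1) In a steep layer, $w_4\le\gamma r_1\le\gamma(w_3+p_1)$, so R3 applies. Otherwise R5 fails for $p_2$. When $p_3$ arrives we then have $\ell_2\ge w_4>\gamma r_1$ and $\ell_3=\min(r_1,r_2)$. So R7 fails, and $\beta\ge\ell_2$.

(2) A job placed by R3, R5, or R7 makes up at least a $(1-\gamma)$-fraction of the load it creates. By part 1, every other $p_k$ goes on a load of at most $\beta$.

(3) Any other such job has size $p\le\mu/3-w_1$, so the condition of R1 holds. Since $w_3\le\mu/3$,
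$$\ell_4+p\le\left(1.1+\tfrac13+\tfrac1{20}\right)\mu-w_3\le c(\mu-w_3)\le cp_1.$$
Hence $M_4$ is admissible, and R1 would have placed the job. ∎

### 3.2 Three Consecutive Layers

Suppose that $M_1$ is not admissible for some job $f$. We derive a contradiction. Scale the jobs so that the smallest load is $\mu=7329$. By Lemma 4, the schedule is flat, its total load is below $30000$, and the optimum including $f$ is below $10000$.

**The last layer.** Lemma 6 gives a layer $a_1,a_2,a_3,b$ of level $\mu$. Denote its base by $z_1\le\dots\le z_4$, and take $\beta,S,O$ from Lemma 5.

Two of $a_1,a_2,a_3,b,f$ share a machine in an optimal schedule. Since $a_k\ge4886$ and $b,f>5371$,
$$\text{two of }a_1,a_2,a_3\text{ have sum below }10000.\tag{1}$$
Lemma 8(2) gives $\beta>2329$, so $b>cO-\mu$ by Lemma 5. Put $E=r_1+r_2+r_3-3\mu$. From $3\mu+E+\beta+b\le S<30000$ and $O\ge S/4$ we obtain
$$\beta+E<\left(1-\tfrac c4\right)30000-2\mu<0.32\mu=2345.28,\qquad cO<15342-\beta-E.\tag{2}$$
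In particular, $E<17$.

If R3 had placed $a_1$, then $a_1$ and $a_2$ would both go on loads of at most $\gamma r_1$. Both would exceed $5330$, contrary to (1). So $a_1$ goes on $z_2$, the layer is not steep, and $a_2$ sees the loads $(z_1,z_3,z_4,r_1)$.

If $a_2$ went to $M_1$, the failure of R6 would give $1.32\mu\le z_4+r_1\le\beta+\mu+E$, contrary to (2). So R6 puts $a_2$ on $z_3$. Define $u_i=0.32\mu-z_i$ and $e=r_2-\mu$. By (2),
$$0\le e<u_4\le u_3\le u_2\le u_1.\tag{3}$$
The condition of R6 gives $z_1+a_2>\mu-0.76u_4$, that is,
$$u_1-u_3<e+0.76u_4.\tag{4}$$
Since $e<17$ and $u_4<0.048\mu$, Lemma 8(3) applies. Thus $a_3$ goes on $z_1$, and $\beta=z_4$. Every $a_k$ is at least $\mu-z_3$, and any two have sum at least $2\mu-z_1-z_2-0.76u_4$. By (1),
$$u_1+u_2<32.56+0.76u_4.\tag{5}$$
In particular, $z_1>2312$. Adding $2.48$ times (4) to $3.52$ times (5) and using (3) yields
$$7z_4-z_2-6z_1=6u_1+u_2-7u_4<114.62<6\delta z_1.\tag{6}$$
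With $D=19.4$, it follows that $z_4-z_1<\delta z_1\le\delta z_4<D$.

**The middle layer.** The schedule before $a_1$ is therefore flat, and Lemma 6 gives a layer $x_1,\dots,x_4$ of level $z_1$. From now on, $w_k$ and $r_k$ refer to this layer, so $z_1\le r_k\le z_4$. Until $a_1$ arrives, its high machines receive jobs only by R1.

By Lemma 5, $x_4$ goes on a load below $(1-\alpha+(1-\frac c4)\delta)z_1<\gamma z_1$. Hence the layer is steep, and $x_1$ goes on $w_3$. Rule R5 would give $r_2>(1+\delta)r_1>z_4$, so its condition fails. Thus $x_2$ goes on $w_1$, and
$$W:=w_4-w_1\le D+r_1-r_2<2D.\tag{7}$$

By Lemma 8(3), $x_3$ sees the loads $(w_2,w_4,L,H)$, where $L=\min(r_1,r_2)$ and $\max(r_1,r_2)\le H\le z_4$. The two smallest of the loads $L,H,r_3$ persist until $a_1$ arrives, so the median of the three is at least $z_2$. Hence $H\ge z_2$ and $\max(L,r_3)\ge z_2$.

Suppose $x_3$ went to $M_1$. Then $x_4$ would go on $w_4$, so $w_4<\gamma z_1$. Also (6) would give $7H-L-6r_3<6\delta r_3$. All conditions of R7 would hold, a contradiction. So R7 puts $x_3$ on $w_4$, and $x_4$ goes on $w_2$. The condition of R7 gives
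$$w_2+x_3\ge H+\tfrac16(H-r_2)-D.\tag{8}$$

**The first layer.** We have $w_4\le\gamma r_1<638$, so $x_k>1674$. Moreover, $a_k>4983$, and $O<7510$ by (2). An optimal schedule at the time of $b$ therefore has exactly one of $a_1,a_2,a_3,b$ and exactly one $x_k$ on each machine. Let $x_i$ share the machine of $b$.

From $4O\ge3\mu+\beta+b$ and $b>cO-\mu$ we get $O>7492$, and hence
$$x_i\le O-b<\mu-\alpha O<1839.\tag{9}$$
Thus $w_4\ge z_1-x_i>473$ and $w_1>434>10W$. So the schedule before $x_1$ is flat as well, and Lemma 6 gives a layer of level $w_1$.

After its closing step, the loads are $w_1,w_2,w_3$ and a largest load of at most $w_4$. By Lemmas 5 and 8(2), each of its four jobs is at least
$$y=\min\left\{(1-\gamma)w_1,\ \tfrac c4(w_1+w_2+w_3+w_4)-w_4\right\}.\tag{10}$$
Each is also at least $2w_1/3>289$, so by (9) none fits beside $b$ and $x_i$. Two of them must share a machine with some $a_k$ and some $x_j$, where $j\ne i$. Hence
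$$2y+x_j\le O-\mu+z_3.\tag{11}$$

### 3.3 The Contradiction

Put $\omega=2\alpha-1=0.4658$ and
$$\psi=(1+\omega)z_1-2y-x_j-\omega x_i.$$
By (2), $O<7500+(u_4-e)/c$. Together with (11) and $x_i<\mu-\alpha O$, this gives
$$\psi>67.96-1.4658u_1+u_3-0.381(u_4-e).\tag{12}$$

**Lemma 9.** *At least one of the following holds:*
$$\psi<34.7+(z_4-z_2)+\omega(z_4-z_3),\tag{13}$$
$$\psi<41.4+0.36(z_4-z_1)-0.81(z_2-z_1).\tag{14}$$

*Proof.* Write
$$\pi=z_2-z_1,\quad\rho=z_4-z_1,\quad h=H-z_1,\quad t=H-r_2,\quad g=w_2-w_1,\quad g'=w_3-w_1.$$
Then $\pi\le h\le\rho<D$, $\ 0\le t\le h$, and $0\le g\le g'\le W\le D+t$.

For $k=3,4$, let $\eta_k=z_1+r_1-r_2-r_k$. If $\eta_k>0$, then $r_2,r_k<r_1$. Both loads then persist until $a_1$ arrives, so $r_2+r_k\ge z_1+z_2$. If both $\eta_k$ are positive, then $r_2,r_3,r_4$ are $z_1,z_2,z_3$ in some order. In all cases,
$$\eta_3,\eta_4\le h-\pi\le z_4-z_2,\qquad\min(\eta_3,\eta_4)\le z_4-z_3.$$

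Let $\xi_k=z_1-w_1-x_k$ and $n=D-h-t/6$. From (7) and (8),
$$\begin{aligned}
\xi_1&\le g'+D-W,&\qquad W-\rho\le\xi_3&\le\min(D+\eta_3,\ g+n),\\
\xi_2&\le0,&\xi_4&\le g+\min(0,\ D-W+\eta_4).
\end{aligned}$$
We have $\psi=(1+\omega)w_1-2y+\xi_j+\omega\xi_i$. For an upper bound, we may assume that $\xi_j$ is the largest of the four values and $\xi_i$ is the second largest.

If the first term attains the minimum in (10), then $(1+\omega)w_1-2y=0.0098w_1<6.26$. Also $\xi_j\le D+z_4-z_2$ and $\xi_i\le D+z_4-z_3$. This gives (13).

Otherwise,
$$\psi=1.13355W-0.86645(g+g')+\xi_j+\omega\xi_i.$$

- If $j=1$, use $\xi_i\le g+D-h$ to get $\psi\le0.2671W+D+\omega(D-h)\le1.7329D<34$.
- If $j=2$, then $\xi_3\le0$. So $W\le\rho$ and $\psi\le1.13355D<22$.
- If $j=4$, then $\xi_i\le\xi_4\le g$. So $\psi\le1.13355(W+\xi_4-g)\le1.13355(D+z_4-z_2)<25+z_4-z_2$.

Each of these implies (13). Now let $j=3$, and note that $W-g\le\rho+n$. If $i=2$, then
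$$\psi\le0.77355W+0.36(W-g)+n\le2.13355D+0.36\rho-0.81h.$$
If $i\in\{1,4\}$, then $\xi_i\le g'+D-W+h-\pi$, so
$$\begin{aligned}
\psi&\le0.40065W+0.2671(W-g)+n+\omega(D+h-\pi)\\
&\le2.13355D+0.2671\rho-0.61h-\omega\pi.
\end{aligned}$$
Both bounds imply (14), since $h\ge\pi$. ∎

Suppose (13) holds. With (12), it gives
$$33.26<1.4658u_1+u_2-0.5342u_3-1.0848u_4-0.381e.$$
Adding $0.45$ times (4) to $1.0158$ times (5) bounds the right side by
$$33.08-0.0158u_2-0.0842u_3+0.0293u_4+0.069e.$$
By (3), this is at most $33.08$, a contradiction.

Suppose (14) holds. With (12), it gives
$$26.56<1.0158u_1+0.81u_2-u_3+0.021u_4-0.381e.$$
Adding $0.2058$ times (4) to $0.81$ times (5) bounds the right side by $26.38-0.7942u_3+0.7931u_4\le26.38$, again a contradiction.

Hence $M_1$ is always admissible, and the algorithm is $1.7329$-competitive. ∎

## 4 Proof of the Incremental Bound (Theorem 3)

For every ratio below $\sqrt3$, [7] gives a fixed sequence on which no assignment achieves that ratio on all prefixes. It remains to prove the upper bound, so let $c=\sqrt3$.

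Call an assignment *valid* if it is $c$-competitive on every prefix. We build one job by job. Only the final assignment is output, so we may revise earlier choices.

**The algorithm.** Put each job on $M_1$, unless this gives a flat schedule and $M_2$ is admissible; in that case use $M_2$. After a closing step, let $N$ be the machine of $p_1$, and revise as follows.

1. Swap $p_1$ with the smallest of $p_1,p_2,p_3$.
2. If $N$ is now admissible for $b$, move $b$ to $N$. Otherwise, if $b$ is smaller than the layer job on $N$, swap these two jobs.

**Lemma 10.** *At a closing step of level $\mu$, the job $p_1$ arrived after every earlier revision and went to $M_1$. Apart from its layer job, each machine carries less than $\mu/3$. The revision preserves validity.*

*Proof.* We use induction over closing steps. Since the previous revision, every job that arrived while some machine was high went to $M_1$, by $(\ast)$.

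Let the previous revision, if any, have level $\mu_0$. It left all loads at most $2.2\mu_0$, and it left one machine untouched, with load in $[\mu_0,1.1\mu_0]$. Moreover, either all loads were at least $2\mu_0/3$, or one was at least $4\mu_0/3$. So $2\mu_0/3\le\beta<\mu/3$ or $4\mu_0/3\le1.1\mu$. Either way, the untouched machine was low.

Suppose some machine was high at that time. Then the untouched machine later received a job as $M_1$, so $\mu_0\le\beta<\mu/3$. But then all loads were below $\mu$, a contradiction. So $p_1$ arrived later.

All jobs after $p_1$ go on loads of at most $\beta$. Thus three machines have load at most $\beta$ when $p_1$ arrives, and $p_1>2\mu/3$. Using $M_1$ does not give a flat schedule, so $p_1$ goes there.

In the revised assignment, consider any prefix containing $p_1$. Each machine holds at most one layer job and less than $\mu/3<p_1/2$ of other jobs, so its load is at most $1.5\,\mathrm{OPT}$. The only exception is the move of $b$ to $N$, which is admissible by definition. ∎

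**Lemma 11.** *After any step and its revision, let $\lambda$ be the smallest load and $4\lambda+d$ the total load.*

- *(P) If $\Delta\ge0$ and the jobs fit into capacities $\lambda+o,\ \lambda+o,\ \lambda+o,\ \lambda+o-\Delta$, then $\Delta\le2co+d$.*
- *(Q) If the schedule is flat, then four of the jobs have size at least $\alpha\lambda-d/2$.*

*Proof.* We use induction over steps. In (P), the total size and the nonnegativity of the last capacity give
$$\Delta\le4o-d,\qquad\Delta\le\lambda+o.\tag{15}$$
If the schedule is not flat, then $\lambda\le10d$. Weighting (15) by $\frac9{11}$ and $\frac2{11}$ gives $\Delta\le\frac{38}{11}o+d\le2co+d$.

If the schedule is flat and the step was not closing, the previous schedule was flat with the same $\lambda$ and a smaller $d$. Both claims carry over.

In the remaining case, the step was closing and $b$ was not moved to $N$. Let $\lambda',d'$ describe the schedule before $p_1$, and let $a$ be the smallest job of the layer. By Lemma 10, machine $N$ has load $\lambda=\lambda'+a\le\mu$. Hence $d\ge d'+b-a\ge d'$.

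*Proof of (Q).* If $a=b$, then $a>\alpha\mu\ge\alpha\lambda$. Otherwise $N$ was not admissible for $b$, so $\lambda+b>cO$. Two layer jobs cannot share a machine in an optimal schedule, because $\lambda+b\le2.1\mu<c\cdot\frac43\mu$.

Remove the layer jobs from such a schedule. We can then apply (P) to the jobs before $p_1$, with $o=O-\lambda$ and $\Delta=b-a$:
$$b-a\le2c(O-\lambda)+d'<2b-2\alpha\lambda+d'.$$
Thus $2a+d\ge a+b+d'>2\alpha\lambda$.

*Proof of (P).* If each of the four parts contains one layer job, remove these jobs and apply (P) to the jobs before $p_1$, with the same $o$ and $\Delta$. Otherwise (Q) gives $\lambda+o\ge2a\ge2\alpha\lambda-d$, so $\lambda\le(1+2/\sqrt3)(o+d)$. Weighting (15) by $\frac{\sqrt3-1}2$ and $\frac{3-\sqrt3}2$ now gives $\Delta\le2\sqrt3\,o+d$. ∎

Suppose $M_1$ is not admissible for a job $f$. By Lemma 4, the schedule is flat, $d<(3/\alpha-4)\lambda$, and $\mathrm{OPT}<\lambda/\alpha$. Since $\alpha+2=2/\alpha$, claim (Q) gives four jobs larger than $\lambda/(2\alpha)$. The job $f>\alpha\lambda$ is a fifth. Two of the five share a machine in any schedule, so $\mathrm{OPT}>\lambda/\alpha$, a contradiction. Hence the assignment is always valid. ∎

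## 5 Conclusion

On four machines, the incremental ratio is $\sqrt3$, and the online ratio lies in $[1.73274,\,1.7329]$. We do not expect either online bound to be tight. Our adversary does not branch in its prefix, and the analysis of our algorithm stops after three layers. Determining $c^*$ will probably require treating the earlier layers recursively, as Lemma 11 does in the incremental model.

## A Verification Tables for Theorem 1

Each cell lists the jobs of one machine and their total. Recall that $A=5966$, $B=5115$, $C=5429$, and that brackets count jobs of sizes $157,42,11,3,1$. In every row the brackets add up to [44444].

**Table 2.** Schedules after Step 36, showing $\mathrm{OPT}\le O$.

| Case | Machine 1 | Machine 2 | Machine 3 | Machine 4 |
|---|---|---|---|---|
| 1(i) | b+x₁+[00444] = 65824 | a₂+x₂+A = 65861 | a₃+x₃+B+[34000] = 65840 | a₁+x₄+C+[10000] = 65863 |
| 1(ii) | b+x₁+[03000] = 65985 | a₃+x₂+A = 65969 | a₁+x₃+B+[31444] = 65965 | a₂+x₄+C+[10000] = 65971 |
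| 1(iii) | b+x₁+[03200] = 66068 | a₁+x₂+A = 66052 | a₂+x₃+B+[31244] = 66051 | a₃+x₄+C+[10000] = 66054 |
| 2(i) | b+x₂+[01144] = 65469 | a₂+x₁+A = 65478 | a₃+x₃+B+[40300] = 65509 | a₁+x₄+C+[03000] = 65509 |
| 2(ii) | b+x₁+[01030] = 65636 | a₁+x₂+A+[00114] = 65624 | a₃+x₃+B+[40300] = 65636 | a₂+x₄+C+[03000] = 65636 |
| 2(iii) | b+x₂+[10101] = 65730 | a₁+x₁+A+[00230] = 65730 | a₂+x₃+B+[31113] = 65726 | a₃+x₄+C+[03000] = 65730 |
| 3(i) | b+x₂ = 65045 | a₂+x₃+A = 65046 | a₁+x₁+B+[30444] = 65023 | a₃+x₄+C+[14000] = 65038 |
| 3(ii) | b+x₂+[00100] = 65094 | a₃+x₃+A = 65098 | a₂+x₁+B+[31314] = 65097 | a₁+x₄+C+[13030] = 65098 |
| 3(iii) | b+x₂+[00122] = 65134 | a₁+x₃+A = 65139 | a₃+x₁+B+[32000] = 65140 | a₂+x₄+C+[12322] = 65140 |
| 4(i) | b+x₃+[00222] = 64710 | a₂+x₄+A+[02111] = 64707 | a₁+x₂+B+[31111] = 64710 | a₃+x₁+C+[11000] = 64677 |
| 4(ii) | b+x₃+[01011] = 64772 | a₃+x₄+A+[02111] = 64770 | a₂+x₂+B+[31111] = 64773 | a₁+x₁+C+[10211] = 64772 |
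| 4(iii) | b+x₃+[01111] = 64822 | a₁+x₄+A+[02111] = 64818 | a₃+x₂+B+[31112] = 64822 | a₂+x₁+C+[10110] = 64823 |

**Table 3.** Schedules after Step 37, showing $\mathrm{OPT}=f$. The job $f$ runs alone on the fourth machine.

| Case | Machine 1 | Machine 2 | Machine 3 |
|---|---|---|---|
| 1(i) | a₂+a₃+[04444] = 87818 | b+x₃+x₄+C = 87798 | a₁+x₁+x₂+A+B+[40000] = 87772 |
| 1(ii) | a₁+a₃+[01310] = 87967 | b+x₃+x₄+C+[01134] = 87959 | a₂+x₁+x₂+A+B+[42000] = 87964 |
| 1(iii) | a₁+a₂ = 88080 | b+x₃+x₄+C+[03000] = 88080 | a₃+x₁+x₂+A+B+[41444] = 88065 |
| 2(i) | a₂+a₃+[12000] = 87311 | b+x₁+x₃+C+[11111] = 87334 | a₁+x₂+x₄+A+B+[21333] = 87320 |
| 2(ii) | a₁+a₃+[02030] = 87511 | b+x₃+x₄+C+[01310] = 87511 | a₂+x₁+x₂+A+B+[41104] = 87510 |
| 2(iii) | a₁+a₂ = 87639 | b+x₃+x₄+C+[03100] = 87639 | a₃+x₁+x₂+A+B+[41344] = 87638 |
| 3(i) | a₂+a₃+[02211] = 86724 | b+x₁+x₄+C+[10202] = 86725 | a₁+x₂+x₃+A+B+[32031] = 86703 |
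| 3(ii) | a₁+a₃+[00311] = 86796 | b+x₁+x₄+C+[11111] = 86796 | a₂+x₂+x₃+A+B+[33022] = 86795 |
| 3(iii) | a₁+a₂ = 86852 | b+x₁+x₄+C+[11320] = 86852 | a₃+x₂+x₃+A+B+[33124] = 86849 |
| 4(i) | a₂+a₃+[03000] = 86270 | b+x₁+x₂+C+[00444] = 86257 | a₁+x₃+x₄+A+B+[41000] = 86277 |
| 4(ii) | a₁+a₃+[01010] = 86363 | b+x₁+x₂+C+[02310] = 86363 | a₂+x₃+x₄+A+B+[41124] = 86361 |
| 4(iii) | a₁+a₂ = 86429 | b+x₁+x₂+C+[03131] = 86429 | a₃+x₃+x₄+A+B+[41313] = 86427 |
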